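\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\bH{\mathbf{H}}
\def\bN{\mathbf{N}}
\def\IH{\mathit{IH}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
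\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Hodge numbers of singular Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derived equivalent smooth complex projective varieties are expected to have the same Hodge numbers. Here we study the same question for singular varieties. For proper varieties the answer is negative: we construct derived equivalent integral normal crossings threefolds with different Betti numbers.

For projective varieties with arbitrary singularities, we prove that a derived equivalence preserves the mixed Hodge structures on even and on odd cohomology, and also the weight one part of $H^1$. We deduce that all mixed Hodge numbers are derived invariants of integral surfaces, of threefolds with isolated or rational singularities, and of fourfolds which are rational homology manifolds or have isolated rational or complete intersection singularities.
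\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two complex varieties are called Fourier--Mukai partners if there is an equivalence
$$\Perf(X) \cong \Perf(Y)$$
between their categories of perfect complexes. A conjecture which grew out of homological mirror symmetry \cite{Kontsevich}, and was given a motivic form in \cite{Orlov}, asserts that smooth projective partners have the same Hodge numbers. Hochschild homology recovers the sums $\sum_{p-q=c} h^{p,q}$, and the difficulty is to separate their terms. For threefolds this follows from the theorem of Popa and Schnell that partners have isogenous Picard varieties \cite{PS}. For fourfolds one uses in addition the signature of the Euler pairing; see \cite{Abuaf-signature} and the account in \cite[Sec. 1]{Konovalov}.

The cohomology of a singular proper variety has mixed Hodge numbers
$$h_m^{a,b}(X) = \dim \Gr_F^a \Gr^W_{a+b} H^m(X, \CC),$$
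and Konovalov has asked to what extent $\Perf(X)$ determines them \cite{Konovalov}. By constructing a Du Bois version of Hochschild homology for categories, he showed that it determines the sums $\sum_{2a-m=i} h_m^{a,b}$. He went on to prove that projective partners have the same mixed Hodge numbers when they are normal surfaces. He proved the same for threefolds with rational singularities, provided their irregularities agree, and for fourfolds which are rational homology manifolds, provided their numbers $h_1^{0,1}$ and $h_2^{0,2}$ agree.

In this article we remove these provisos and admit further singularities. We also show that for proper varieties the invariance is false, already in dimension three.

In Section \ref{sec: transforms}, we attach to an equivalence between projective varieties an isomorphism on rational cohomology. The usual formula for this map involves the Chern character of the kernel, which is unavailable: on a singular variety even the diagonal is not a perfect complex. The kernel is, however, perfect relative to either factor, and this is what the bivariant Riemann--Roch theorem of Fulton and MacPherson requires. We show in Theorem \ref{thm: mhs} that the resulting map respects mixed Hodge structures, after Tate twists, as well as the Euler pairing. This recovers Konovalov's sums in the projective case, and refines them by weight.

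In Section \ref{sec: picard}, we extend the Popa--Schnell theorem to projective varieties of any dimension and with any singularities: partners have isomorphic Hodge structures $\Gr_1^W H^1$ (Theorem \ref{thm: picard}). As in \cite{PS}, we begin from Rouquier's comparison of the groups of automorphisms and line bundles. We conclude by restricting an ample line bundle to a closed orbit.

We combine these results in Section \ref{sec: low}. Theorem \ref{thm: low} gives the equality of all mixed Hodge numbers for integral projective partners in the following classes:
\begin{itemize}
\item surfaces, with arbitrary singularities;
\item threefolds with isolated singularities, or with rational singularities;
\item fourfolds which are rational homology manifolds, or whose singularities are isolated and either rational or complete intersections.
\end{itemize}

The ample line bundle cannot be dispensed with. In Section \ref{sec: proper}, we glue copies of an abelian surface, and with them Mukai's equivalence, over a curve with two nodes. We obtain proper integral threefolds with normal crossings singularities which are partners, and whose Betti numbers are
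$$(1,2,6,13,13,6,1) \qquad \text{and} \qquad (1,4,8,11,11,6,1).$$
For projective varieties in general the question remains open; we discuss it in Section \ref{sec: epilogue}.

\vspace{2mm}

{\bf Conventions and notation.} We work over $\CC$. A variety is a reduced, connected, separated scheme of finite type; it may be reducible. We write $D(X)$ for the dg category of quasi-coherent complexes, and $\Perf(X)$ for its compact objects. Equivalences are $\CC$-linear equivalences of dg categories, and functors between these categories are derived. Singular cohomology has rational coefficients unless we say otherwise. A \emph{Hodge class} of type $(p,p)$ in a mixed Hodge structure is a rational class in $F^p \cap W_{2p}$.

\section{Cohomological transforms} \label{sec: transforms}

In this section $X$ and $Y$ are projective varieties. We fix an embedding of $X$ as a proper closed subvariety of $M = \PP^N$, and write $i: X \times Y \to M \times Y$ for the resulting embedding.

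\subsection{Review of integral transforms}

A kernel $K \in D(X \times Y)$ defines a functor $\Phi_K = p_{Y*}(K \otimes p_X^*(-))$. Every colimit-preserving functor $D(X) \to D(Y)$ has a unique kernel, and composition corresponds to convolution \cite[Thm. 8.9]{Toen}. In particular, an equivalence $\Perf(X) \cong \Perf(Y)$ extends to an equivalence $\Phi_K$. We write $K^t \in D(Y \times X)$ for the transposed kernel. Transposition reverses convolution, so $\Phi_{K^t}$ is an equivalence whenever $\Phi_K$ is.

By \cite[Thm. 1.1.3]{BNP}, for a scheme $T$ of finite type, an object of $D(X \times T)$ is bounded coherent if and only if its transform carries $\Perf(X)$ to bounded coherent complexes on $T$. It follows that for an equivalence $\Phi$, the induced equivalence $D(X \times T) \to D(Y \times T)$ preserves bounded coherent complexes.

We say that $K$ is \emph{perfect over $Y$} if $i_* K$ is perfect. For such a kernel we set
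$$K^D := R\mathcal{H}om(K, p_Y^! \cO_Y).$$
Grothendieck duality for $i$ gives
\begin{equation} \label{eq: dual kernel}
i_* K^D \cong (i_* K)^\vee \otimes \omega_M[N],
\end{equation}
so $K^D$ is again perfect over $Y$.

\begin{lemma} \label{lem: kernels}
If $\Phi_K$ is an equivalence, then $K$ is perfect over both $Y$ and $X$, and the inverse equivalence has kernel $(K^D)^t$.
\end{lemma}
\begin{proof}
An equivalence preserves compact objects, so the complexes $\Phi_K(\cO_X(k))$ are perfect. Beilinson's resolution of the diagonal of $M$ builds $i_*K$ in finitely many steps from external products of these with vector bundles on $M$. Thus $K$ is perfect over $Y$, and the same argument applies to $K^t$. For perfect $F$ and $G$, duality for $p_Y$ gives
$$\Hom(\Phi_K F, G) = R\Gamma\big(X \times Y, K^D \otimes (F^\vee \boxtimes G)\big) = \Hom(F, \Phi_{(K^D)^t} G),$$
which identifies the inverse.
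\end{proof}

\subsection{Review of bivariant Riemann--Roch}

To a morphism $f: Z \to S$ of quasi-projective schemes, Fulton and MacPherson associate the Grothendieck group $K_{alg}(Z \to S)$ of $f$-perfect complexes and a rational bivariant homology group $H(Z \to S)$. Their theorem \cite[Part II, Sec. 1]{FM} provides homomorphisms
$$\tau: K_{alg}(Z \to S) \to H(Z \to S)$$
which commute with products, with proper pushforward, and with Tor-independent pullback. For an identity morphism, $\tau$ is the Chern character. For $X \to pt$, the image of $\cO_X$ is the Todd class $\td(X) \in H_*(X)$ of \cite{BFM}. This is a rational combination of classes of subvarieties, whose top term is $[X]$ when $X$ is integral, and $\chi(X, F) = \deg(\ch(F) \cap \td(X))$ for perfect $F$.

We apply this to the projection $X \times Y \to Y$. By Alexander duality and the K\"unneth formula,
\begin{equation} \label{eq: kunneth}
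H(X \times Y \to Y) = H^*\big(M \times Y, (M \setminus X) \times Y\big) = \Hom\big(H^*(X), H^*(Y)\big).
\end{equation}
Let $K$ be perfect over $Y$, and represent $i_* K$ by a bounded complex $\cE$ of vector bundles. This complex is exact away from $X \times Y$, so it defines a class in relative topological K-theory, with a Chern character $\ch^{loc}(\cE)$ in the middle group of \eqref{eq: kunneth}. By the construction of $\tau$,
\begin{equation} \label{eq: tau}
\tau(K) = \td(M) \cdot \ch^{loc}(\cE).
\end{equation}

\begin{definition}
We write $\Phi_K^H: H^*(X) \to H^*(Y)$ for the linear map which corresponds to $\tau(K)$ under \eqref{eq: kunneth}.
\end{definition}

A convolution of kernels is formed by a flat pullback, a product, and a proper pushforward. On the groups \eqref{eq: kunneth}, the same three operations give composition of linear maps. The kernel $\cO_\Delta$ is the pushforward of the unit along the diagonal, and gives the identity. Thus $K \mapsto \Phi_K^H$ is functorial.

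For $a, b \in H^*(X)$, put $(a,b)_X := \deg(ab \cap \td(X))$. Suppose that $K$ is perfect over both factors. Its class in $K_{alg}(X \times Y \to pt)$ is then a product in two ways, namely $K \cdot [\cO_Y]$ and $K \cdot [\cO_X]$. Applying $\tau$ and evaluating on $a \otimes c \in H^*(X) \otimes H^*(Y)$, we find
\begin{equation} \label{eq: adjoint}
(\Phi_K^H a, c)_Y = (a, \Phi^H_{K^t} c)_X.
\end{equation}
On odd classes we will use this identity only up to an overall sign, so that the sign conventions in \eqref{eq: kunneth} play no role.

\subsection{Weights and the Euler pairing}

We need to know that local Chern characters are Hodge classes, even on a singular variety. As in Iversen's treatment of local Chern classes \cite{Iversen}, we pass to a universal case.

\begin{lemma} \label{lem: hodge class}
Let $\cE$ be a bounded complex of vector bundles on a variety $Z$, exact on a nonempty open set $U$. Then the component of $\ch^{loc}(\cE)$ in $H^{2p}(Z,U)$ is a Hodge class of type $(p,p)$.
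\end{lemma}
\begin{proof}
Let $n_j$ be the rank of $\cE^j$ and put $G = \prod GL_{n_j}$. Let $C$ be the affine cone of all differentials on the graded vector space $\bigoplus \CC^{n_j}$, and let $C^\circ \subset C$ be the open set of exact ones. The frame bundle of $\cE$ maps equivariantly to $C$, and its part over $U$ maps to $C^\circ$. We obtain a morphism of mixed Hodge structures \cite{Deligne}
$$H^*_G(C, C^\circ) \to H^*(Z, U).$$
By naturality, $\ch^{loc}(\cE)$ is the image of the local Chern character of the tautological complex on $C$. It therefore suffices to show that $H^{2p}_G(C, C^\circ)$ is pure of type $(p,p)$.

As $C$ is contractible, $H^*_G(C) = H^*(BG)$. The set $C^\circ$ is a single orbit. Its stabilizer is an extension of $\prod GL_{r_j}$ by a unipotent group, where $r_j$ is the rank of the $j$th differential. So $H^*_G(C^\circ)$ is generated by the Chern classes of the images of the differentials. By exactness and the Whitney formula, these are polynomials in the Chern classes of the terms of the complex. Thus $H^*_G(C) \to H_G^*(C^\circ)$ is surjective, and $H^{2p}_G(C, C^\circ)$ embeds in $H^{2p}(BG)$, which is pure of type $(p,p)$.
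\end{proof}

\begin{definition}
For $\epsilon \in \{0, 1\}$, we define a mixed Hodge structure of weights at most $\epsilon$,
$$\bH^\epsilon(X) := \bigoplus_k H^{2k+\epsilon}(X)(k).$$
For $a \in H^{2k+\epsilon}(X)$ we put $a^\vee = (-1)^k a$. The \emph{Euler pairing} on $\bH^\epsilon(X)$ is $\chi(a,b) := (a^\vee, b)_X$. We write $\bN^\epsilon(X)$ for the quotient of $\bH^\epsilon(X)$ by the radical $\{b : \chi(-,b) = 0\}$.
\end{definition}

Since $\td(X)$ is algebraic, the Euler pairing is a morphism $\bH^\epsilon \otimes \bH^\epsilon \to \QQ(-\epsilon)$. It therefore factors through $\Gr^W_\epsilon \bH^\epsilon$ in each variable, and $\bN^\epsilon$ is a pure Hodge structure of weight $\epsilon$.

\begin{theorem} \label{thm: mhs}
Let $X$ and $Y$ be projective partners. Then there are isomorphisms of mixed Hodge structures $\bH^\epsilon(X) \cong \bH^\epsilon(Y)$ for $\epsilon = 0, 1$. They induce isomorphisms $\bN^\epsilon(X) \cong \bN^\epsilon(Y)$, and the one for $\epsilon = 0$ preserves the Euler pairing.
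\end{theorem}
\begin{proof}
Let $K$ be the kernel of an equivalence. By Lemma \ref{lem: kernels} and functoriality, $\Phi^H_K$ is invertible, with inverse $\Phi^H_{(K^D)^t}$.

The component of $\tau(K)$ of degree $2p$ maps $H^m(X)$ to $H^{m+2j}(Y)$, where $j = p - N$. It is a Hodge class by \eqref{eq: tau} and Lemma \ref{lem: hodge class}. Alexander duality is an isomorphism of mixed Hodge structures $H^{2N-m}(M, M \setminus X) \cong H^m(X)^\vee(-N)$, so this component is a morphism
$$H^m(X) \to H^{m+2j}(Y)(j).$$
Hence $\Phi_K^H$ is a bijective morphism $\bH^\epsilon(X) \to \bH^\epsilon(Y)$, and so an isomorphism.

We now compare $\tau(K^D)$ with $\tau(K)$ by means of \eqref{eq: dual kernel}. Dualizing $\cE$ multiplies the degree $2p$ part of $\ch^{loc}(\cE)$ by $(-1)^p$. Multiplying $\td(M)$ by $\ch(\omega_M)$ has the same effect on $\td(M)$. The shift contributes $(-1)^N$. So the component above is multiplied by $(-1)^j$, which says that $\Phi^H_{K^D}(a^\vee) = (\Phi_K^H a)^\vee$. Applying \eqref{eq: adjoint} to $K^D$ gives
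$$\chi(\Phi_K^H a, \Phi_K^H b) = (\Phi^H_{K^D} a^\vee, \Phi^H_K b)_Y = (a^\vee, \Phi^H_{(K^D)^t} \Phi^H_K b)_X = \chi(a,b).$$
This proves the last assertion. It also shows that the radicals correspond, a conclusion which is unaffected by an overall sign.
\end{proof}

\begin{corollary}
For all $m, a, b$, the sum $\sum_{j \in \ZZ} h_{m+2j}^{a+j,\, b+j}$ takes the same value on projective partners. $\square$
\end{corollary}

\section{Picard varieties} \label{sec: picard}

Theorem \ref{thm: mhs} cannot distinguish a class in $H^1$ from its Tate twist in $H^3$. In this section we distinguish them geometrically. We fix an equivalence $\Phi$ between projective varieties $X$ and $Y$.

\subsection{Deformations of the identity}

The connected algebraic group
$$\cG(X) := \Pic^0(X) \rtimes \Aut^0(X)$$
acts on isomorphism classes of complexes, the pair $(N, g)$ sending $F$ to $N \otimes g_* F$. Distinct pairs give non-isomorphic functors, as one sees by applying them to $\cO_X$ and to skyscraper sheaves. For smooth varieties the following is a theorem of Rouquier \cite{Rouquier}.

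\begin{lemma} \label{lem: rouquier}
Conjugation by $\Phi$ induces an isomorphism of algebraic groups $\cG(X) \cong \cG(Y)$.
\end{lemma}
\begin{proof}
Let $T$ be an open neighborhood of the identity $1 \in \cG(X)$. The functors parametrized by $T$ have a family of kernels, namely a Poincar\'e bundle on the graph of the universal automorphism. This is a coherent sheaf on $X \times X \times T$. Conjugation by $\Phi$ is an equivalence $D(X \times X) \cong D(Y \times Y)$, so it carries this family to a bounded coherent complex $\cK$ on $Y \times Y \times T$. The derived fiber of $\cK$ at $1$ is the sheaf $\cO_\Delta$.

We now shrink $T$ several times, using that $Y$ is proper. By Nakayama's lemma and the local criterion for flatness, we may assume that $\cK$ is a sheaf flat over $T$. We may assume that its support is finite over $Y \times T$ under the first projection. Its pushforward to $Y \times T$ is then flat over $T$ with fiber $\cO_Y$ at $1$, so we may assume it is a line bundle. The structure sheaf of the scheme-theoretic support of $\cK$ is a finite $\cO_{Y \times T}$-algebra acting faithfully on this line bundle, hence equals $\cO_{Y \times T}$. So $\cK$ is a line bundle on the graph of a family of endomorphisms of $Y$. The endomorphism at $1$ is the identity, and we may assume that all of them are automorphisms.

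Thus on $T$, conjugation is given by a morphism $T \to \cG(Y)$. Every element of $\cG(X)$ is a product of two elements of $T$, so conjugation defines a homomorphism $\cG(X) \to \cG(Y)$. It is a morphism on $T$, hence on every translate of $T$. Conjugation by $\Phi^{-1}$ gives its inverse.
\end{proof}

We write $P = \Pic^0(X)$, and $P' \subset \cG(X)$ for the subgroup corresponding to $\Pic^0(Y)$. Both are closed, connected, commutative and normal.

\subsection{Abelian parts}

For a connected commutative algebraic group $G$, let $A(G)$ be its largest quotient which is an abelian variety. If $G$ is an extension of $G''$ by a connected subgroup $G'$, then $A(G)$ is isogenous to $A(G') \times A(G'')$.

The exponential sequence identifies $H_1(\Pic^0(X))$ with $H^1(X)(1)$, functorially in $X$. Let $\widetilde{X} \to X$ be a resolution. The kernel of $\Pic^0(X) \to \Pic^0(\widetilde{X})$ is affine \cite[Exp. XII, Sec. 1]{SGA6}, and the image of $H^1(X) \to H^1(\widetilde{X})$ is $\Gr_1^W H^1(X)$ \cite{Deligne}. Hence there is an isomorphism of Hodge structures
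\begin{equation} \label{eq: weight one}
H_1\big(A(\Pic^0(X))\big) \cong \Gr_1^W H^1(X)(1).
\end{equation}

\begin{theorem} \label{thm: picard}
Let $X$ and $Y$ be projective partners. Then $A(\Pic^0(X))$ and $A(\Pic^0(Y))$ are isogenous. Equivalently, the Hodge structures $\Gr_1^W H^1(X)$ and $\Gr_1^W H^1(Y)$ are isomorphic.
\end{theorem}
\begin{proof}
The two assertions are equivalent by \eqref{eq: weight one}. Let $Q$ be the identity component of $P \cap P'$. Since $P$ and $P'$ are connected and normal, their commutator lies in $Q$. Fix an ample line bundle $L$ on $X$, and for $\gamma = (N,g) \in \cG(X)$ put
$$\phi(\gamma) := g_* L \otimes L^{-1} \in P.$$
We have $\phi(\gamma \gamma') = \phi(\gamma) \cdot \gamma \phi(\gamma') \gamma^{-1}$. So $\phi$ induces a homomorphism $P' \to P/Q$. Let $H$ be the identity component of its kernel. Then $H$ contains $Q$, and $H/Q$ is isogenous to the image $\overline{H}$ of $H$ in $\Aut^0(X)$.

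\vspace{2mm}

{\bf Step 1}: \emph{Every closed orbit of $\overline{H}$ on $X$ is a point.}
Let $B$ be a closed orbit and $x \in B$. As $\overline{H}$ is commutative and $B$ is complete, $B$ is an abelian variety with origin $x$, on which $\overline{H}$ acts through all translations.

The complex $\Phi(\cO_x)$ is nonzero and bounded coherent, so it has a nonzero map to a shift of some skyscraper $\cO_y$. Then $x$ lies in the support of $E = \Phi^{-1}(\cO_y)$. Choose a cohomology sheaf $\cH$ of $E$ whose support contains $x$. Tensoring by a line bundle fixes $\cO_y$, so $P'$ fixes the isomorphism class of $E$. The functors in $\cG(X)$ are exact on sheaves, so $P'$ also fixes the class of $\cH$. In particular the support of $\cH$ is stable under $\overline{H}$ and contains $B$. The ordinary restriction $\cH|_B$ therefore has some rank $r > 0$.

For $N \in Q$ we have $N \otimes \cH \cong \cH$. Restricting to the smooth variety $B$ and taking determinants, we find that $N^r|_B$ is trivial. As $Q$ is connected, $N|_B$ is trivial. Now apply this to $N = \phi(\gamma)$ for $\gamma \in H$. We conclude that the ample line bundle $L|_B$ is invariant under all translations, so $B$ is a point.

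\vspace{2mm}

{\bf Step 2}: \emph{The group $\overline{H}$ is affine.}
Each irreducible component $X_j$ of $X$ is stable under $\overline{H}$, so contains a closed orbit, hence a fixed point $x_j$. The image of $\overline{H}$ in $\Aut(X_j)$ acts faithfully on $\cO_{X_j, x_j}/\mathfrak{m}^k$ for large $k$, so it is affine. Since $X$ is reduced, $\overline{H}$ embeds in the product of these images.

\vspace{2mm}

{\bf Step 3}.
By Step 2, $A(H)$ is isogenous to $A(Q)$. Thus $A(P')$ is isogenous to $A(Q) \times A(P'/H)$. The map $P'/H \to P/Q$ has finite kernel, so $A(P'/H)$ is an isogeny factor of $A(P/Q)$. Hence $A(P')$ is an isogeny factor of $A(P)$. Exchanging $X$ and $Y$ completes the proof.
\end{proof}

When $X$ is normal, $\Pic^0(X)$ is itself an abelian variety, with tangent space $H^1(X, \cO_X)$.

\begin{corollary}
Normal projective partners have isogenous Picard varieties, and in particular the same irregularity. $\square$
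\end{corollary}

\subsection{The first Betti number}

For non-normal varieties, $H^1$ may also have a part of weight zero. We control it in low dimensions by adapting an argument of Abuaf \cite{Abuaf-units}, which rests on finding a line bundle whose transform has nonzero rank.

\begin{lemma} \label{lem: rank}
If $X$ is integral of dimension $n \le 3$, then there is a line bundle $L$ on $X$ with $\rk \Phi(L) \neq 0$.
\end{lemma}
\begin{proof}
Let $y \in Y$ be a smooth point, so that $E = \Phi^{-1}(\cO_y)$ is perfect. Write $\ch(E) \cap \td(X) = \sum \xi_k$ with $\xi_k \in H_{2k}(X)$. For any perfect $F$ on $X$,
\begin{equation} \label{eq: rank}
\rk \Phi(F) = \chi(X, F^\vee \otimes E) = \sum_k (-1)^k \deg(\ch_k(F) \cap \xi_k).
\end{equation}
Suppose this vanishes for all line bundles. Taking tensor products of powers, we find that $\deg(c_1(L_1) \cdots c_1(L_k) \cap \xi_k) = 0$ for every $k$ and all line bundles $L_1, \ldots, L_k$.

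We claim that $\xi_k = 0$ for $k \ge 2$. Let $h$ be an ample class. We have $\xi_n = \rk(E) [X]$, and pairing with $h^n$ gives $\rk(E) = 0$. This proves the claim if $n \le 2$. If $n = 3$, then $\xi_2 = d \cap [X]$, where $d = c_1(\det E)$, and we know that $d h^2 = d^2 h = 0$. On an irreducible projective variety, these equalities imply that a power of $\det E$ is algebraically trivial \cite[Thm. 9.6.3]{Kleiman}. So $d = 0$, and the claim follows.

Only the terms $k = 0, 1$ remain in \eqref{eq: rank}. They vanish for every perfect $F$, because $\ch_1(F) = c_1(\det F)$. Taking $F = \Phi^{-1}(\cO_Y)$ gives a contradiction.
\end{proof}

\begin{proposition} \label{prop: b1}
Let $X$ and $Y$ be integral projective partners of dimension at most three. Then $b_1(X) = b_1(Y)$, and the graded algebras $H^*(X, \cO_X)$ and $H^*(Y, \cO_Y)$ are isomorphic.
\end{proposition}
\begin{proof}
Choose $L$ so that $F = \Phi(L)$ has rank $r \neq 0$. Tensoring with $F$ gives a homomorphism of algebras
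$$H^*(Y, \cO_Y) \to \Ext^*(F,F) \cong \Ext^*(L,L) = H^*(X, \cO_X).$$
The first map is injective, since its composition with the trace is multiplication by $r$. By symmetry the dimensions agree, so it is an isomorphism. In particular $\dim P = \dim P'$.

Consider the morphism $P' \to P$ given by $\gamma \mapsto \gamma(L) \otimes L^{-1}$. Its nonempty fibers are cosets of the group of $N \in \Pic^0(Y)$ with $N \otimes F \cong F$. Taking determinants shows that such $N$ are $r$-torsion, so this group is finite and the morphism is dominant. A dominant morphism of smooth varieties is injective on $H^1$. Hence
$$b_1(X) = b_1(P) \le b_1(P') = b_1(Y),$$
and equality follows by symmetry.
\end{proof}

\section{Hodge numbers in low dimensions} \label{sec: low}

\begin{theorem} \label{thm: low}
Let $X$ and $Y$ be integral projective partners. Suppose that they are both of one of the following kinds:
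\begin{enumerate}
\item surfaces;
\item threefolds which are rational homology manifolds outside a finite set;
\item fourfolds which are rational homology manifolds outside a finite set, each point of which has a connected link with $b_1 = 0$.
\end{enumerate}
Then $h_m^{a,b}(X) = h_m^{a,b}(Y)$ for all $m, a, b$.
\end{theorem}

\begin{remark}
Class (2) contains all integral threefolds with isolated singularities. It also contains all threefolds with rational singularities: a transverse slice at a general point of a singular curve is a rational surface singularity, whose link is a rational homology sphere. Class (3) contains all fourfolds which are rational homology manifolds, for instance those with quotient singularities. The condition on links holds at isolated rational singularities, and at isolated complete intersection singularities by \cite{Hamm}. Thus the theorem includes the three cases of \cite[Thm. 1.1]{Konovalov}, without the assumption made there that certain Hodge numbers agree.
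\end{remark}

\subsection{Review of intersection cohomology}

Let $X$ be an integral projective variety of dimension $n$. The groups $\IH^m(X)$ are pure Hodge structures of weight $m$, and they satisfy Poincar\'e duality, hard Lefschetz, and the Hodge--Riemann relations \cite{Saito}. The natural map $H^m(X) \to \IH^m(X)$ is a morphism of mixed Hodge structures, with kernel $W_{m-1}$ \cite{Weber}. It carries the pairing $\deg(ab \cap [X])$ to the intersection pairing. We write
$$V^m := \Gr^W_m H^m(X) \subset \IH^m(X)$$
for the pure part of cohomology, so that $\Gr^W_\epsilon \bH^\epsilon(X) = \bigoplus_k V^{2k+\epsilon}(k)$.

Suppose $X$ is a rational homology manifold outside a finite set. Then the cone of the map from the constant sheaf to the intersection complex is supported on this set. Its stalks are the reduced cohomology groups of the links in degrees less than $n$. From the long exact sequence we obtain:
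\begin{equation} \label{eq: upper half}
V^m = \IH^m(X) \text{ for } m \ge n, \qquad H^m(X) \text{ is pure for } m > n.
\end{equation}
If moreover the links are connected with $b_1 = 0$, the same sequence gives:
\begin{equation} \label{eq: lower half}
H^1(X) = \IH^1(X), \qquad H^2(X) \text{ is pure}.
\end{equation}

For a pure Hodge structure $V$, we write $[V]$ for the function which assigns to $c \in \ZZ$ the dimension of the summand $V^{a,b}$ with $a - b = c$. This is unchanged by Tate twists and by duality.

\begin{lemma} \label{lem: radical}
If $X$ is a rational homology manifold outside a finite set, then
$$[\bN^\epsilon(X)] = \sum_{m \equiv \epsilon \bmod 2} \mu_m [V^m],$$
where $\mu_m$ is $2$, $1$, or $0$ according as $m < n$, $m = n$, or $m > n$.
\end{lemma}
\begin{proof}
Group the summands of $\Gr^W_\epsilon \bH^\epsilon(X)$ as $V^{<n} \oplus V^n \oplus V^{>n}$, omitting the middle one if $n$ has the wrong parity. The Euler pairing vanishes on $V^l \otimes V^m$ for $l + m > 2n$, and for $l + m = 2n$ it is the intersection pairing up to sign.

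Let $v$ be an element whose lowest nonzero component has degree $m \le n$. By \eqref{eq: upper half} and Poincar\'e duality, $v$ pairs nontrivially with $V^{2n-m}$. This has two consequences. First, the radical lies in $V^{>n}$, where it is the kernel of the map $V^{>n} \to (V^{<n})^\vee$. Second, the transpose of this map is injective, so the map is surjective. The formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm: low}}

We call a quantity \emph{known} once we have shown that it is the same for $X$ and $Y$. By Theorem \ref{thm: mhs}, the Hodge numbers of $\bH^\epsilon$ and of $\bN^\epsilon$ are known. By Theorem \ref{thm: picard}, so is $[V^1]$. In dimension at most three, Proposition \ref{prop: b1} shows that $\dim W_0 H^1$ is known as well. We put $\delta = [\QQ] = [H^0] = [H^{2n}]$.

\begin{proof}[Proof of Theorem \ref{thm: low}]
{\bf Surfaces}. We have $\bH^0 = \QQ \oplus H^2(1) \oplus \QQ$ and $\bH^1 = H^1 \oplus H^3(1)$. The mixed Hodge numbers of $H^1$ are known, hence so are those of $H^2$ and $H^3$.

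\vspace{2mm}

{\bf Threefolds}. Lemma \ref{lem: radical} gives
$$[\bN^0] = 2\delta + 2[V^2], \qquad [\bN^1] = 2[V^1] + [V^3],$$
so $[V^2]$ and $[V^3]$ are known. Then $[V^4]$ is known from $\Gr_0^W \bH^0$, and $[V^5]$ from $\Gr_1^W \bH^1$. By \eqref{eq: upper half}, the remaining parts of the cohomology are
$$W_{-1} \bH^0 = (W_1 H^2)(1), \qquad W_0 \bH^1 = W_0 H^1 \oplus (W_2 H^3)(1).$$
Since $W_0 H^1$ has type $(0,0)$ and known dimension, all mixed Hodge numbers are known.

\vspace{2mm}

{\bf Fourfolds}. By \eqref{eq: upper half} and \eqref{eq: lower half}, only $H^3$ and $H^4$ can fail to be pure. Thus $W_0 \bH^1 = (W_2 H^3)(1)$ and $W_{-1} \bH^0 = (W_3 H^4)(2)$, and it remains to treat the $V^m$.

In odd degrees, $[V^7] = [\IH^1] = [V^1]$ is known. The equality $[\bN^1] = 2[V^1] + 2[V^3]$ gives $[V^3]$, and then $\Gr_1^W \bH^1$ gives $[V^5]$.

In even degrees, we have $[V^6] = [\IH^2]$, and we know
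\begin{equation} \label{eq: two sums}
[\Gr_0^W \bH^0] = 2\delta + [V^2] + [V^4] + [V^6], \qquad [\bN^0] = 2\delta + 2[V^2] + [V^4].
\end{equation}
For a third relation we use the signature of the symmetrized Euler pairing, as in \cite{Konovalov}; compare also \cite{Abuaf-signature}. Theorem \ref{thm: mhs} allows us to take this signature on each Hodge summand separately. Consider the Hermitian form
$$S(v,w) := \chi(v, \overline{w}) + \chi(\overline{w}, v)$$
on the summand of type $(c/2, -c/2)$ of $\Gr_0^W \bH^0 \otimes \CC$. Its signature is known.

On $V^{2k} \otimes V^{8-2k}$, the symmetrized pairing is $2(-1)^k$ times the intersection pairing. As in the proof of Lemma \ref{lem: radical}, the subspace $V^{>4}$ is therefore isotropic, with orthogonal $V^4 \oplus V^{>4}$. So the signature of $S$ is that of the intersection form on the corresponding summand of $V^4 = \IH^4$. The Lefschetz decomposition of $\IH^4$ has three pieces, of sizes $[\IH^4] - [\IH^2]$, $[\IH^2] - \delta$, and $\delta$. By the Hodge--Riemann relations, on the given summand the form is definite on each piece, with signs $(-1)^{c/2}$, $-(-1)^{c/2}$, and $(-1)^{c/2}$. Hence
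\begin{equation} \label{eq: signature}
[V^4] - 2[V^6] + 2\delta
\end{equation}
is known. The three linear forms in $[V^2], [V^4], [V^6]$ which appear in \eqref{eq: two sums} and \eqref{eq: signature} are independent, so each of these three functions is known.
\end{proof}

\subsection{Examples}

We have imposed our hypotheses on both partners. Some conditions on singularities pass from one partner to the other, for instance that of being a local complete intersection \cite{Lank}. Others do not, as we now show by slicing the standard flop of \cite{BO}.

\begin{proposition}
There is a normal projective threefold with a partner which is integral but not normal. There is a reduced projective surface whose category of perfect complexes is equivalent to that of a non-reduced projective scheme.
\end{proposition}
\begin{proof}
Let $C \subset \PP^9$ be the cone over the Segre embedding of $\PP^2_x \times \PP^2_y$, with coordinates $z_{jk} = x_j y_k$ and $t$, where $0 \le j,k \le 2$, and with vertex $o$. Resolving the two projections gives small resolutions $p_\pm : C^\pm \to C$, with exceptional loci $\PP^2_x$ and $\PP^2_y$. Over $t \ne 0$, each is the total space of $\cO(-1)^{\oplus 3}$ on $\PP^2$. The bundles
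$$T^+ = \bigoplus_{k=0}^2 \cO_x(k), \qquad T^- = \bigoplus_{k=0}^2 \cO_y(-k) \otimes p_-^* \cO_C(k)$$
agree away from $o$. Locally on $C$ they generate $D(C^\pm)$, by Beilinson's theorem. Their endomorphism bundles have no higher direct images, since $\cO_{\PP^2}(k)$ has no higher cohomology for $k \ge -2$. As the resolutions are small, the two sheaves of algebras $p_{\pm *} \mathcal{E}nd(T^\pm)$ coincide; we call this sheaf $\Lambda$.

Let $J$ be $\{1,2\}$ or $\{0,1,2\}$. For $j \in J$ put $f_j = t z_{j0} + q_j(z)$, where the $q_j$ are general quadrics. Let $Z^\pm \subset C^\pm$ be the common zero scheme. By Bertini's theorem it is smooth of dimension $5 - |J|$ away from the exceptional plane. Hence it is a local complete intersection of pure dimension $5 - |J|$, and it is connected because its image in $C$ is.

The direct image of $\mathcal{E}nd(T^\pm|_{Z^\pm})$ is the Koszul complex of the $f_j$ on $\Lambda$. This lies in degrees $\le 0$, and as the direct image of a sheaf it also lies in degrees $\ge 0$. So it equals $\Lambda/(f_j)$ for either sign. Thus $T^\pm|_{Z^\pm}$ is a tilting bundle locally over $C$, and as in \cite{VdB} both $D(Z^+)$ and $D(Z^-)$ are equivalent to the derived category of quasi-coherent $\Lambda/(f_j)$-modules.

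In the chart $t = 1$ we have $f_j = x_j y_0 + q_j$. Along $\PP^2_x = \{y = 0\}$, the differentials $df_j = x_j \, dy_0$ have rank at most one, so $Z^+$ is singular along the whole plane. Along $\PP^2_y = \{x = 0\}$, the differentials $df_j = y_0 \, dx_j$ are independent wherever $y_0 \neq 0$, so $Z^-$ is singular only along a line. If $|J| = 2$, then $Z^-$ is a normal threefold by Serre's criterion, while $Z^+$ is integral and singular along a divisor. If $|J| = 3$, the planes are irreducible components, and $Z^-$ is reduced while $Z^+$ is not.
\end{proof}

\section{Non-projective partners} \label{sec: proper}

We now give up projectivity. The source of our example is a representation which has invariant vectors although its dual has none. Addington and Bragg used the difference between a modular representation and its dual to show that Hodge numbers are not derived invariants in positive characteristic \cite{AB}. In characteristic zero such a representation cannot occur as the monodromy of a polarized family. But an abelian scheme over a nodal curve need not be polarizable \cite{Raynaud}, and its monodromy can be prescribed.

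\begin{theorem} \label{thm: counterexample}
There are proper integral threefolds $X$ and $Y$ with normal crossings singularities, such that $\Perf(X) \cong \Perf(Y)$, and with the following invariants:
$$
\begin{array}{c|c|c|c}
 & (b_0, \ldots, b_6) & (h^0(\cO), \ldots, h^3(\cO)) & h_1^{1,0} \\ \hline
X & (1,2,6,13,13,6,1) & (1,2,2,1) & 0 \\
Y & (1,4,8,11,11,6,1) & (1,3,3,1) & 1
\end{array}
$$
In particular, Theorem \ref{thm: picard} and Proposition \ref{prop: b1} fail for proper varieties.
\end{theorem}

\subsection{Abelian schemes from representations}

Let $S$ be the curve obtained from $\PP^1$ by identifying two disjoint pairs of points. Its fundamental group $\Gamma$ is free on two generators. Its universal cover $\widetilde{S}$ is an infinite tree of projective lines, and $\widetilde{S} \to S$ is an \'etale $\Gamma$-torsor of schemes.

Fix an elliptic curve $E$. To a lattice $\Lambda$ with an action of $\Gamma$, we associate
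$$X_\Lambda := \big(\widetilde{S} \times (E \otimes \Lambda)\big)/\Gamma.$$
Concretely, we take $\PP^1 \times (E \otimes \Lambda)$ and glue the two pairs of marked fibers using the two generators. Locally on $S$ in the \'etale topology, $X_\Lambda$ is a constant abelian variety. So it is an abelian algebraic space over $S$, and is a scheme by Raynaud's theorem \cite[Thm. I.1.9]{FC}. Being smooth and proper over $S$ with connected fibers, it is proper and integral, with normal crossings singularities.

\begin{lemma} \label{lem: mukai}
The varieties $X_\Lambda$ and $X_{\Lambda^\vee}$ are partners.
\end{lemma}
\begin{proof}
The dual of the abelian variety $E \otimes \Lambda$ is $E \otimes \Lambda^\vee$, functorially in $\Lambda$. So $X_{\Lambda^\vee}$ is the dual abelian scheme of $X_\Lambda$. For any abelian scheme over a noetherian base, the Poincar\'e bundle is the kernel of an equivalence with the dual abelian scheme \cite[Thm. 1.1]{Mukai}, \cite[Sec. 1.2]{Laumon}. This functor and its inverse preserve perfect complexes, as the projections are smooth and proper.
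\end{proof}

\begin{lemma} \label{lem: leray}
Let $U = \Lambda^\vee \otimes H^1(E)$. Write $r_j$ for the dimension of $\bigwedge^j U$, and $s_j$ for the dimension of its $\Gamma$-invariants. Define $r_j'$ and $s_j'$ in the same way using $\Lambda^\vee \otimes \CC$. Then
$$b_m(X_\Lambda) = s_m + (r_{m-1} + s_{m-1}) + r_{m-2}, \qquad h^m(\cO_{X_\Lambda}) = s'_m + (r'_{m-1} + s'_{m-1}).$$
Moreover, $\Gr_1^W H^1(X_\Lambda) \cong U^\Gamma$.
\end{lemma}
\begin{proof}
Let $R$ be a representation of $\Gamma$ of dimension $r$, with $s$-dimensional invariants. The associated local system on $S$ is trivial on the normalization, and there is an exact sequence
$$0 \to H^0(S, R) \to R \to R \oplus R \to H^1(S,R) \to 0,$$
as well as an isomorphism $H^2(S,R) \cong H^2(\PP^1) \otimes R$. So the cohomology groups have dimensions $s$, $r+s$, $r$. The same sequence shows that the cohomology groups of the associated flat vector bundle have dimensions $s$, $r+s$.

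Let $\pi: X_\Lambda \to S$ be the projection. Then $R^j \pi_* \QQ$ is the local system associated to $\bigwedge^j U$, and $R^j \pi_* \cO$ is the flat bundle associated to $\bigwedge^j (\Lambda^\vee \otimes \CC)$. Multiplication by $2$ on $X_\Lambda$ acts on both by $2^j$, so the Leray spectral sequences degenerate. This gives the two formulas. Finally, $\Gr_1^W H^1(X_\Lambda)$ is the image of $H^1(X_\Lambda)$ in the first cohomology of the normalization $\PP^1 \times (E \otimes \Lambda)$. That group is $U$, and by degeneration the image is $U^\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: counterexample}}

\begin{proof}
Let the generators of $\Gamma$ act on $\Lambda = \ZZ e_1 \oplus \ZZ e_2$ by
$$\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix} \qquad \text{and} \qquad \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.$$
We take $X = X_\Lambda$ and $Y = X_{\Lambda^\vee}$, which are partners by Lemma \ref{lem: mukai}.

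The invariants of $\Lambda$ are spanned by $e_1$. An invariant functional must kill $e_1$, by the first generator, and $e_2$, by the second. So $\Lambda^\vee$ has no invariants. Neither does the character $\det \Lambda$, which has order two. The invariants of $\Sym^2 \Lambda$ and $\Sym^2 \Lambda^\vee$ are spanned by $e_1^2$ and $(e_2^\vee)^2$ respectively.

For $U = \Lambda^\vee \otimes H^1(E)$, the group $\Gamma$ acts trivially on $\bigwedge^4 U$, so that $\bigwedge^3 U \cong U^\vee$. We also have
$${\textstyle \bigwedge^2} U = \big(\det \Lambda^\vee \otimes \Sym^2 H^1(E)\big) \oplus \big(\Sym^2 \Lambda^\vee \otimes H^2(E)\big).$$
The same holds with $\Lambda$ and $\Lambda^\vee$ exchanged. Hence, in the notation of Lemma \ref{lem: leray},
\begin{align*}
X: \quad & (s_j) = (1,0,1,2,1), \qquad (s'_j) = (1,0,0), \\
Y: \quad & (s_j) = (1,2,1,0,1), \qquad (s'_j) = (1,1,0).
\end{align*}
In both cases $(r_j) = (1,4,6,4,1)$ and $(r_j') = (1,2,1)$. The lemma now gives the table.
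\end{proof}

\begin{remark}
Taking products with a projective space gives proper partners with different first Betti numbers in every dimension at least three.
\end{remark}

\section{Epilogue} \label{sec: epilogue}

We have seen that the equality
$$h_m^{a,b}(X) = h_m^{a,b}(Y)$$
can fail for proper partners, and that it holds for large classes of projective partners of dimension at most four. We do not know whether it holds for all projective partners. The construction of Section \ref{sec: proper} cannot decide this, because a projective abelian scheme is isogenous to its dual and so has the same rational cohomology.

Among normal varieties, the first case which our methods leave open is that of a threefold with a curve of singularities whose transverse link is not a rational homology sphere. Two things then go wrong. The impure parts of $H^2$ and $H^4$ can both be nonzero, and Theorem \ref{thm: mhs} sees only their sum. Moreover, the intersection pairing on $V^3$ may be degenerate, so that Lemma \ref{lem: radical} no longer recovers $V^5$. The latter is dual to the first cohomology of a resolution. One would therefore like an analogue of Theorem \ref{thm: picard} for Weil divisors in place of Cartier divisors.

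For proper varieties, a weaker statement may survive. Each threefold of Theorem \ref{thm: counterexample} is the disjoint union of two copies of $E \times E$ and the product of $E \times E$ with the smooth locus of $S$. So the two have the same Hodge--Deligne polynomial
$$\sum_{m,a,b} (-1)^m h_m^{a,b} \, u^a v^b.$$
It is natural to ask whether this polynomial is a derived invariant of all proper varieties. For smooth projective varieties, that is the original conjecture.

\end{document}
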